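\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ac}{\mathcal A}
\newcommand{\ee}{\mathfrak e}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Linear relations for Laurent lattice equations\\ attached to pairs of Dynkin diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Little Pi recurrences are nonlinear recurrences with the Laurent property, and Hone and Pallister proved that their iterates obey linear relations with constant coefficients. We show that this is the case $A_2\subset A_3$ of a theorem valid for every simply laced Dynkin diagram $Y$ and proper subdiagram $X$. Each pair gives lattice equations built from a three-term exchange relation, including new equations of types $D_r$, $E_6$ and $E_7$. In their travelling wave reductions every variable satisfies a linear relation with constant coefficients, whose least order, measured in periods of the wave, is the number of distinct weights of an explicit representation of type $X$. A reduction of dimension $N$ has exactly $N-\operatorname{rank}X$ independent first integrals. The same argument answers a question of Hone and Pallister on the superintegrability of their second family of recurrences. Lastly, we prove the Laurent property for initial values on an arbitrary staircase.
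\end{abstract}

\section{Introduction}

A nonlinear recurrence has the Laurent property when its iterates, which a priori are rational functions of the initial data, are Laurent polynomials over $\Z$ \cite{fz}. Some recurrences of this kind are also linearizable: their iterates satisfy linear relations whose coefficients are first integrals. For cluster algebras, where the exchange relations have two terms, this behaviour is closely tied to Dynkin diagrams. It occurs for friezes of affine quivers \cite{ks,fh} and for Q-systems, where relations with characteristic roots indexed by weights were conjectured, and proved in many cases, by Lee \cite{lee1,lee2}.

Less is known when the exchange relations have more terms. The basic example is the Little Pi family
\begin{equation}\label{lpi}
x_nx_{n+2k+l}=x_{n+2k}x_{n+l}+x_{n+k}+x_{n+k+l},
\end{equation}
which was found in \cite{ach} by means of Laurent phenomenon algebras \cite{lp}, and contains the recurrences of Heideman and Hogan \cite{hh}. Kamiya, Kanki, Mase and Tokihiro \cite{kkmt} obtained it by setting $x_{s,t}=x_{kt-ls}$ in the lattice equation
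\begin{equation}\label{lpilat}
x_{s,t+2}\,x_{s+1,t}=x_{s,t}\,x_{s+1,t+2}+x_{s,t+1}+x_{s+1,t+1}.
\end{equation}
(Our $s$ runs in the opposite direction to that of \cite{hp}.) The main result of Hone and Pallister \cite{hp} is that, for coprime $k$ and $l$,
\begin{align}
x_{n+6kl}-\Kc x_{n+4kl}+\Kc x_{n+2kl}-x_n&=0 &&(l\text{ odd}),\label{hpodd}\\
x_{n+3kl}-\Kc_n x_{n+2kl}+\Kc_{n+1}x_{n+kl}-x_n&=0 &&(l\text{ even}),\label{hpeven}
\end{align}
with $\Kc$ constant and $\Kc_n$ of period two. In both cases there is a constant coefficient relation of order $6kl$ (see also \cite[Proposition 3.4]{kkmt}). They proved the Laurent property of (\ref{lpilat}) for the bands of initial values of \cite{vdk}. They also linearized a second family,
\begin{equation}\label{second}
(x_{n+2k+l}+x_{n+l}+a)\,x_{n+k}=(x_{n+2k}+x_n+a)\,x_{n+k+l},
\end{equation}
and left its superintegrability as an open question.

Equation (\ref{lpilat}) can be viewed as the cube recurrence on a strip with two interior rows. For a strip of any width, with initial data periodic along the strip, Galashin \cite{gal} proved that the values of the cube recurrence eventually satisfy a linear recurrence. This is the closest earlier result to ours. In the terminology used below, it concerns type $A$, as do all the results on (\ref{lpi}).

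In this paper we attach lattice equations, depending on a parameter $\gamma\geq0$, to any simply laced Dynkin diagram $Y$ and any nonempty proper subdiagram $X$. The pair $A_2\subset A_3$ with $\gamma=1$ gives (\ref{lpilat}). The pairs $D_r\subset D_{r+1}$, $E_6\subset E_7$ and $E_7\subset E_8$ give systems which, as far as we know, are new. Each dependent variable $y$ carries a dominant weight $\lambda$ of type $X$. For solutions invariant under $(s,t)\mapsto(s+k,t+l)$ we prove that
\begin{equation}\label{main}
\prod_{\mu\in\Pi(\lambda)}(\Tc-\Lambda^\mu)\;y_{s,t}=0,\qquad \Tc y_{s,t}=y_{s,t+l}.
\end{equation}
Here $\Pi(\lambda)$ is the set of weights of the representation with highest weight $\lambda$, and the $\Lambda^\mu$ are the eigenvalues of a monodromy matrix. The coefficients in (\ref{main}) are Laurent polynomial first integrals (Theorem \ref{const}), and the order in $\Tc$ cannot be lowered (Theorem \ref{sharp}). The relations (\ref{hpodd}) and (\ref{hpeven}) come from the two three-dimensional representations of $SL_3$. We also find the exact number of independent first integrals (Theorem \ref{integrals}), settle the question about (\ref{second}) (Theorem \ref{secondthm}), and prove the Laurent property on all staircases (Theorem \ref{laurent}). The construction does not cover $X=E_8$ or diagrams with multiple edges.

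Several ingredients are borrowed. Our exchange relation is the electrical braid relation of Lam and Pylyavskyy \cite{elec}, written in the chamber coordinates of Berenstein and Zelevinsky \cite{bz}; in type $A$ this is the cube recurrence \cite{hs,lp}. We use the realization of electrical Lie algebras due to Berenstein, Gainutdinov and Gorbounov \cite{bgg}. That these algebras have an invariant vector in each irreducible representation is shown in \cite{model}, and we include a proof because we need an integral version. The passage from monodromy to constant coefficients follows \cite{fh,hp}.

Section \ref{sec2} defines the equations and writes out examples. In Section \ref{sec3} we separate the variables $s$ and $t$, which yields linear relations with periodic coefficients. Section \ref{sec4} treats the relation (\ref{main}), its minimality and the first integrals. The Laurent property is proved in Section \ref{sec5}, independently of Section \ref{sec4}.

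\section{Labelled words and lattice equations}\label{sec2}

\subsection{Moves on labelled words}

Let $Y$ be a connected Dynkin diagram of type $A$, $D$ or $E$, and write $i\sim j$ for adjacent nodes. Let $G$ be the simply connected Chevalley group of type $Y$, with Chevalley generators $e_i,h_i,f_i$, simple roots $\alpha_i$, fundamental weights $\omega_i$ and upper unipotent subgroup $U$. The simple reflections $\sigma_i$ generate the Weyl group $W$. A subscript $i$ on a matrix in $SL_2$ denotes its image in $G$ under the $i$th root embedding. The elements $\dot\sigma_i=\left[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right]_i$ satisfy the braid relations, so each $\pi\in W$ has a lift $\dot\pi$ given by any reduced word. We identify a vector $D=(D^j)_{j\in Y}$ having nonzero entries with the element of the maximal torus such that $\omega_j(D)=D^j$. Thus $\alpha_i(D)=(D^i)^2/\prod_{j\sim i}D^j$.

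For a subring $R$ of a field $K$, put $\Cc_\pi(R)=U(R)\dot\pi U(R)$. If the lengths of $\pi_1$ and $\pi_2$ add, then the Bruhat decomposition \cite{st} gives two standard facts.
\begin{itemize}
\item[(B1)] $\Cc_{\pi_1}(R)\,\Cc_{\pi_2}(R)=\Cc_{\pi_1\pi_2}(R)$.
\item[(B2)] A factorization $g_1g_2$ with $g_1\in\Cc_{\pi_1}(K)$, $g_2\in\Cc_{\pi_2}(K)$ is unique up to the change $(g_1,g_2)\mapsto(g_1g,g^{-1}g_2)$ with $g\in U(K)$.
\end{itemize}
Fix a real number $\gamma\ge0$, and a complex number $\kappa$ with $\kappa^2=-\gamma$.

\begin{definition}
A labelling of a word $(i_1,\dots,i_n)$ in the nodes of $Y$ is a sequence of vectors $D_0,\dots,D_n$ such that $D_{m-1}$ and $D_m$ agree outside the component $i_m$. A node that occurs $c$ times therefore carries a sequence of $c+1$ labels. There are two moves on consecutive letters.
\begin{enumerate}
\item If $i\neq j$ are not adjacent, replace $(i,j)$ by $(j,i)$ and keep all the labels.
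\item If $i\sim j$, replace $(i,j,i)$ by $(j,i,j)$. If this segment had labels $a_1,x,a_2$ at $i$ and $b_1,b_2$ at $j$, it now has labels $a_1,a_2$ at $i$ and $b_1,x',b_2$ at $j$, where
\begin{equation}\label{exch}
xx'=a_1b_2+a_2b_1+\gamma\,\Theta .
\end{equation}
Here $\Theta$ is the product of the labels of the segment at the remaining neighbours of $i$ and of $j$.
\end{enumerate}
\end{definition}

The moves are invertible and preserve $D_0$ and $D_n$. Our initial labels will be indeterminates or positive numbers, so no label ever vanishes. We write $K$ for a field containing $\C$ and the labels.

Following \cite{bgg}, set
\[
\ee_i=\exp(\kappa e_i)\,f_i\exp(-\kappa e_i)=f_i+\kappa h_i-\kappa^2e_i,\qquad E_i(\tau)=\exp(\tau\ee_i).
\]
To the letter $i=i_m$ of a labelled word we attach
\[
\rho_m=\frac{D_m^i}{D_{m-1}^i},\qquad \tau_m=\frac{\prod_{j\sim i}D_m^j}{D^i_{m-1}D^i_m},\qquad L_m=D_{m-1}^{-1}E_i(\tau_m)D_m .
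\]
Since $\rho_m\tau_m=1/\alpha_i(D_{m-1})$, a $2\times2$ calculation gives
\begin{equation}\label{lax}
L_m=\begin{bmatrix}(1+\kappa\tau_m)\rho_m&\gamma\tau_m^2\\ 1&(1-\kappa\tau_m)/\rho_m\end{bmatrix}_i
=e^{(1+\kappa\tau_m)\rho_me_i}\;\dot\sigma_i\;e^{(1-\kappa\tau_m)\rho_m^{-1}e_i}.
\end{equation}

\begin{lemma}\label{product}
The moves preserve the product $L_1\cdots L_n$.
\end{lemma}
\begin{proof}
It suffices to consider the product of the $E_{i_m}(\tau_m)$. The first move exchanges two commuting factors. For the second, (\ref{exch}) shows that the old and new parameters satisfy
\[
\tau_2'=\tau_1+\tau_3+\gamma\tau_1\tau_2\tau_3,\qquad \tau_1'\tau_2'=\tau_2\tau_3,
\]
and the same identities with primed and unprimed letters exchanged. We may compute with $3\times3$ matrices in the subgroup $SL_3$ belonging to $i,j$. There $\ee_i^2=0$ and $\ee_i\ee_j\ee_i=\gamma\ee_i$, so
\[
E_i(\tau_1)E_j(\tau_2)E_i(\tau_3)=1+\tau_2'\ee_i+\tau_2\ee_j+\tau_1\tau_2\,\ee_i\ee_j+\tau_1'\tau_2'\,\ee_j\ee_i .
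\]
By symmetry this also equals $E_j(\tau_1')E_i(\tau_2')E_j(\tau_3')$.
\end{proof}

Let $V_j$ be the fundamental representation of $G$ with highest weight vector $v_j$. The products of divided powers $f_i^n/n!$ applied to $v_j$ span a lattice $V_{j,\Z}$, and $G(R)$ preserves $R\otimes V_{j,\Z}$ \cite{st}.

\begin{lemma}[cf.\ \cite{model}]\label{xi}
There is a linear form $\xi_j$ on $V_j$, invariant under all $E_i(\tau)$, such that $\xi_j(v_j)=1$ and $\xi_j(V_{j,\Z})\subset\Z[\kappa]$.
\end{lemma}
\begin{proof}
The $\ee_i$ commute for nonadjacent nodes, and $[\ee_i,[\ee_i,\ee_{i'}]]=-2\gamma\ee_i$ for $i\sim i'$, by the calculation in $SL_3$. The leading terms of these identities are the Serre relations. Let $\mathcal E_n$ be the span, in the enveloping algebra, of products of at most $n$ of the $\ee_i$. By Serre's theorem its dimension is at most that of the corresponding span for the $f_i$.

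Consider the Verma module with highest weight $\omega_j$ and generator $v$, graded by depth, so that each $f_i$ has degree one. As $\ee_i-f_i$ does not increase depth, induction shows that $\mathcal E_nv$ contains all vectors of depth at most $n$. Comparing dimensions, the Verma module is free on $v$ over the algebra $\mathcal E=\bigcup\mathcal E_n$. For $P\in\mathcal E$, define $\xi_j(Pv)$ to be the constant term (counit) of $P$. Then $\xi_j\circ\ee_i=0$.

The kernel of the map onto $V_j$ is generated by the singular vectors $f_i^{\,n}v$ with $n=1+\delta_{ij}$. The same induction shows that they generate it over $\mathcal E$. Since $e_i$ kills both $v$ and $f_i^{\,n}v$, we have $f_i^{\,n}v=\ee_i^{\,n}v$. Hence $\xi_j$ descends to $V_j$.

Finally, $\ee_i^{\,n}/n!$ preserves $\Z[\kappa]\otimes V_{j,\Z}$ for every $n$, and differs from $f_i^n/n!$ by terms of degree less than $n$. So this module is spanned over $\Z[\kappa]$ by products of divided powers of the $\ee_i$ applied to $v_j$. On such a vector $\xi_j$ is $0$ or $1$.
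\end{proof}

It follows that the labels can be recovered from the matrices $L_m$:
\begin{equation}\label{recover}
D_m^j=\xi_j(D_0L_1\cdots L_m\,v_j).
\end{equation}

\begin{corollary}\label{indep}
Any two sequences of moves from one reduced word to another have the same effect on a labelling.
\end{corollary}
\begin{proof}
By Lemma \ref{product} and (B2), the partial products $L_1\cdots L_m$ of the two results agree up to right multiplication by $U$. Now apply (\ref{recover}).
\end{proof}

\subsection{Lattice equations from pairs of Dynkin diagrams}

Let $X$ be a nonempty proper subset of the nodes of $Y$, and put $r=|X|$. Write $G_X\subset G$ for the semisimple subgroup of type $X$, with torus $T_X$ and upper unipotent subgroup $U_X$. Let
\[
w=w_0(X)\,w_0(Y)
\]
be the product of the two longest elements. Fix a reduced word $\mathbf w=(j_1,\dots,j_d)$ for $w$, and put $w_m=\sigma_{j_1}\cdots\sigma_{j_m}$. The positive roots made negative by $w^{-1}$ are those outside the root system of $X$. They include the highest root, so every node of $Y$ occurs in $\mathbf w$.

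For $i\in X$ the root $w^{-1}\alpha_i=\alpha_{i^*}$ is simple. Hence $i\,\mathbf w$ and $\mathbf w\,i^*$ are reduced words for the same element, and they are connected by moves. Moreover $\dot\sigma_i\dot w=\dot w\dot\sigma_{i^*}$, so the map $g\mapsto g^*=\dot w^{-1}g\dot w$ takes the $i$th root embedding to the $i^*$th. In particular, a vector $u\in T_X$ has entries $u^i$ for $i\in X$ and $1$ elsewhere, while $u^*$ has the entry $u^i$ at $i^*$ and $1$ elsewhere.

\begin{definition}\label{eqn}
Fix a sequence $(i_t)_{t\in\Z}$ of nodes of $X$. The unknowns of the lattice equation of type $X\subset Y$ are:
\begin{itemize}
\item a vector $u_{s,t}\in T_X$ at each point of $\Z^2$, where $u_{s,t}$ and $u_{s,t+1}$ agree outside the component $i_t$;
\item a labelling $D_0(s,t),\dots,D_d(s,t)$ of $\mathbf w$ on each edge from $(s,t)$ to $(s+1,t)$, with $D_0(s,t)=u_{s,t}$ and $D_d(s,t)=u_{s+1,t}^*$.
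\end{itemize}
The equation on each unit square states that the moves from $i_t\mathbf w$ to $\mathbf w\,i_t^*$ send
\[
\big(u_{s,t},D_0(s,t+1),\dots,D_d(s,t+1)\big)\quad\text{to}\quad\big(D_0(s,t),\dots,D_d(s,t),u^*_{s+1,t+1}\big).
\]
A field is a component $y_{s,t}=D_m^j(s,t)$, for fixed $m$ and $j$. Its weight $\lambda$ is the restriction of $w_m\omega_j$ to $T_X$.
\end{definition}

By Corollary \ref{indep} the equation does not depend on the choice of moves. The field $u^i$ has weight $\omega_i$. The proof of the next lemma gives an explicit choice of moves, by a decomposition familiar from \cite{deo}.

\begin{lemma}\label{ineq}
On a square with letter $i$ and positive labels, $u^i_{s,t+1}/u^i_{s,t}>u^i_{s+1,t+1}/u^i_{s+1,t}$.
\end{lemma}
\begin{proof}
Suppose that $\pi\neq1$ and that $\pi^{-1}\alpha_i$ is simple. Choose $j$ with $\pi^{-1}\alpha_j<0$, and write $\pi=\pi_1\pi_2$ with $\pi_1\in\langle\sigma_i,\sigma_j\rangle$ and $\pi_2^{-1}\alpha_i,\pi_2^{-1}\alpha_j>0$. The root $\pi_1^{-1}\alpha_i$ has a simple image under $\pi_2^{-1}$, so it is $\alpha_i$ or $\alpha_j$. As $\pi_1^{-1}\alpha_j<0$, this forces $\pi_1=\sigma_j\sigma_i$ if $i\sim j$, and $\pi_1=\sigma_j$ otherwise.

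By induction on length, a marked letter can therefore be carried through a suitable reduced word for $w$ by moves in which it starts as the first letter and ends as the last. Changes of the reduced word for $w$ do not affect the ratio $\rho$ of the marked letter, and neither do commutations. A move of the second kind changes this ratio from $x/a_1$ to $b_2/x'$, which is smaller by (\ref{exch}). At least one such move takes place, because $i$ occurs in every reduced word for $w$.
\end{proof}

A \emph{staircase} is a doubly infinite path with steps $(1,0)$ and $(0,1)$ that meets every row and every column of $\Z^2$. Its labels, other than the prescribed entries $1$, form a set $I$ of initial values. The left and top edges of a square determine the bottom and right edges, and conversely. So $I$ determines a unique solution on $\Z^2$.

\subsection{Little Pi and its analogues of types $D$ and $E$}\label{examples}

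In these examples a hat denotes the shift $t\to t+1$ and a tilde denotes $s\to s+1$.

For $A_r\subset A_{r+1}$, take $Y=\{0,1,\dots,r\}$ and omit the node $0$. Then $\mathbf w=(0,1,\dots,r)$ and $i^*=i-1$. The letter $i$ takes part in one move of the second kind, which gives
\begin{equation}\label{typeA}
\hat u^i\,\tilde u^i-u^i\,\hat{\tilde u}^i=u^{i-1}\tilde u^{i+1}+\gamma\,\tilde u^{i-1}u^{i+1},\qquad u^0=u^{r+1}=1 .
\end{equation}
For $\gamma=1$ this is the cube recurrence on a strip. Now let $r=2$, let $i_t$ alternate between $1$ and $2$, and put $x_{s,t}=u^{i_t}_{s,t}$. Then (\ref{typeA}) is the Little Pi equation (\ref{lpilat}) for $\gamma=1$, and the $2$-frieze rule for $\gamma=0$.

For $D_r\subset D_{r+1}$ with $r\geq3$, take the chain $0,1,\dots,r-2$ with two nodes $\pm$ attached to $r-2$, and omit $0$. Then
\[
\mathbf w=(0,1,\dots,r-2,+,-,r-2,\dots,1,0),
\]
and $*$ exchanges $+$ and $-$ and fixes the other nodes of $X$. Denote the middle label at the node $i-1$ by $p^i$, for $1\le i\le r-1$. Set $u^0=p^0=1$ and $u^{r-1}=u^+u^-$. Each letter takes part in two moves of the second kind. A square with letter $i\le r-2$ gives
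\begin{equation}\label{typeD1}
\begin{aligned}
\hat u^i\,p^i-u^i\,\hat p^i&=u^{i-1}p^{i+1}+\gamma\,u^{i+1}p^{i-1},\\
\hat p^i\,\tilde u^i-p^i\,\hat{\tilde u}^i&=\tilde u^{i-1}p^{i+1}+\gamma\,\tilde u^{i+1}p^{i-1},
\end{aligned}
\end{equation}
and a square with letter $\pm$ gives
\begin{equation}\label{typeD2}
\begin{aligned}
\hat u^\pm p^{r-1}-u^\pm\hat p^{r-1}&=u^{r-2}\tilde u^\mp+\gamma\,p^{r-2}u^\mp,\\
\hat p^{r-1}\tilde u^\pm-p^{r-1}\hat{\tilde u}^\pm&=\tilde u^{r-2}u^\mp+\gamma\,p^{r-2}\tilde u^\mp .
\end{aligned}
\end{equation}
In each case, the fields that do not appear with a hat are unchanged by $t\to t+1$.

For $E_6\subset E_7$ and $E_7\subset E_8$ the word $\mathbf w$ has length $27$ and $57$ respectively. The equations are obtained from (\ref{exch}) in the same manner.

\section{Linear relations with periodic coefficients}\label{sec3}

Let $A_{s,t}\in G_X$ be the matrix (\ref{lax}) of the letter $i_t$ with labels $u_{s,t},u_{s,t+1}$. Let $B_{s,t}=L_1\cdots L_d\in\Cc_w(K)$ be the product along the horizontal edge at $(s,t)$. Lemma \ref{product} gives the zero curvature equation
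\begin{equation}\label{zc}
A_{s,t}B_{s,t+1}=B_{s,t}A_{s+1,t}^* .
\end{equation}
We first replace $B_{s,t}$ by an element of $U_X$. Let $Q^\pm$ be the unipotent radicals of the upper and lower parabolic subgroups belonging to $X$. They are normalized by $G_X$, and the multiplication map $Q^+\times G_X\times Q^-\to G$ is injective. Since $U=Q^+U_X$ and $\dot wU\dot w^{-1}=U_XQ^-$, there is a unique factorization
\begin{equation}\label{levi}
B_{s,t}\,\dot w^{-1}=q^+_{s,t}\,b_{s,t}\,q^-_{s,t},\qquad q^\pm_{s,t}\in Q^\pm,\quad b_{s,t}\in U_X .
\end{equation}

\begin{lemma}\label{reduce}
We have $A_{s,t}b_{s,t+1}=b_{s,t}A_{s+1,t}$ and $A_{s,t}q^+_{s,t+1}=q^+_{s,t}A_{s,t}$.
\end{lemma}
\begin{proof}
Write $A=A_{s,t}$ and $\tilde A=A_{s+1,t}$. Multiplying (\ref{zc}) on the right by $\dot w^{-1}$ gives
\[
(Aq^+_{s,t+1}A^{-1})\,(Ab_{s,t+1})\,q^-_{s,t+1}=q^+_{s,t}\,(b_{s,t}\tilde A)\,(\tilde A^{-1}q^-_{s,t}\tilde A).
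\]
Compare the factors in $Q^+$ and in $G_X$.
\end{proof}

Hence there are unique $\Psi_{s,t}\in G_X$ with
\[
\Psi_{0,0}=1,\qquad\Psi_{s,t+1}=\Psi_{s,t}A_{s,t},\qquad\Psi_{s+1,t}=\Psi_{s,t}\,b_{s,t}.
\]

\begin{proposition}\label{separate}
Let $y=D_m^j$ be a field of weight $\lambda$. The vector $v=\dot w_mv_j$ is a highest weight vector for $G_X$, so it generates the irreducible representation $V(\lambda)$ of $G_X$. Moreover
\begin{equation}\label{sep}
y_{s,t}=\eta_s(\Psi_{0,t}\,v),
\end{equation}
where $\eta_s$ is the restriction to $V(\lambda)$ of the linear form $\xi_j\circ\big(u_{s,0}\,q^+_{s,0}\Psi_{s,0}^{-1}\big)$.
\end{proposition}
\begin{proof}
For $i\in X$ we have $w^{-1}\alpha_i>0$. Since $\mathbf w$ is reduced, also $w_m^{-1}\alpha_i>0$, so $e_iv=0$. By (\ref{levi}) we have $B_{s,t}\in q^+_{s,t}\dot wU$, and then (B2) shows that $L_1\cdots L_m\in q^+_{s,t}\dot w_mU$. Thus (\ref{recover}) becomes
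\[
y_{s,t}=\xi_j(u_{s,t}\,q^+_{s,t}\,v).
\]
Put $\Gamma=\Psi_{s,0}^{-1}\Psi_{s,t}$. The element $u_{s,0}\Gamma u_{s,t}^{-1}$ is a product of factors $E_i(\pm\tau)$, so it preserves $\xi_j$. By Lemma \ref{reduce}, $\Gamma q^+_{s,t}=q^+_{s,0}\Gamma$. Therefore
\[
y_{s,t}=\xi_j(u_{s,0}\,q^+_{s,0}\,\Gamma v)=\eta_s(\Psi_{s,t}v).
\]
Finally $\Psi_{s,t}v=\Psi_{0,t}v$, because $U_X$ fixes $v$.
\end{proof}

From now until the end of Section \ref{sec4} we consider travelling wave reductions. Let $k,l$ be positive integers, and suppose that $i_{t+l}=i_t$ and that every node of $X$ occurs among the $i_t$. The \emph{$(k,l)$ reduction} consists of the solutions invariant under $(s,t)\mapsto(s+k,t+l)$. They arise from periodic initial values on a periodic staircase. A vertical step brings in one new label. A horizontal step brings in $d$, of which $|Y|-r$ are equal to $1$. So the number of free initial values is
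\[
N=k\,(d-|Y|+r)+l .
\]
This is $2k+l$ for Little Pi. For $D_r$, $E_6$ and $E_7$ it is $(2r-1)k+l$, $26k+l$ and $56k+l$.

The \emph{generic solution} has indeterminates as its initial values. Any two periodic staircases give birationally equivalent coordinates. The shift $s\to s+1$ defines an automorphism $\varphi$ of the field $F=\C(I)$, and $\Tc=\varphi^{-k}$. A first integral is an element of $F$ fixed by $\varphi$.

The matrices $A_{s,t}$ and $b_{s,t}$ are periodic, so $\Psi_{s+k,t+l}=M\Psi_{s,t}$, where
\[
M=\Psi_{k,l}\in G_X
\]
is the monodromy. In particular $\Psi_{0,t+l}v=\Psi_{k,t+l}v=M\Psi_{0,t}v$, and
\begin{equation}\label{power}
y_{s,t+nl}=\eta_s(M^n\Psi_{0,t}\,v).
\end{equation}

\begin{corollary}
Let $\delta=\dim V(\lambda)$. A field of weight $\lambda$ satisfies nontrivial linear relations
\[
\sum_{n=0}^{\delta}c_n(t)\,y_{s,t+n}=0,\qquad\sum_{n=0}^{\delta}c'_n(s)\,y_{s+n,t}=0,
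\]
where $c_n$ has period $l$ and $c_n'$ has period $k$.
\end{corollary}
\begin{proof}
Let $V'\subset V(\lambda)$ be the span of the vectors $\Psi_{0,t}v$. Any $\delta+1$ of these vectors are dependent, and so are any $\delta+1$ of the forms $\eta_s$ on $V'$. The dependences can be chosen periodically, because $\Psi_{0,t+l}v=M\Psi_{0,t}v$ and $\eta_{s+k}\circ M=\eta_s$ on $V'$.
\end{proof}

\section{Linear relations with constant coefficients}\label{sec4}

\subsection{The eigenvalues of the monodromy}

To control the spectrum of $M$ we use a family of positive solutions in which the vertical parameters $\tau$ are small. Let $y$, $j$, $\lambda$ and $v$ be as in Proposition \ref{separate}.

\begin{lemma}\label{scale}
Let $\Delta\in T_X$ have positive entries, let $\eps>0$, and let $Z\in T_X$ be the positive element with $\alpha_i(Z)=1/\eps$ for all $i\in X$. The reduction has a positive solution with $u_{0,0}=\Delta Z^2$ and
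\begin{equation}\label{scaled}
u_{0,0}Mu_{0,0}^{-1}=\Delta\,b\prod_{t=0}^{l-1}E_{i_t}(\eps^2\tau_t),\qquad u_{0,0}\,q^+_{0,0}\,u_{0,0}^{-1}=q,
\end{equation}
where $b\in U_X$, $q\in Q^+$ and the $\tau_t$ are independent of $\eps$ and smooth in $\Delta$. At $\Delta=1$ we have $\tau_t=1$ and $\xi_j(qv)=1$, and the coefficient $z_i$ of $e_i$ in $\log b$ is positive for each $i\in X$.
\end{lemma}
\begin{proof}
Use the staircase that takes $k$ horizontal steps from the origin, followed by $l$ vertical steps. For $\eps=1$, set $u_{0,0}=u_{k,l}=\Delta$ and give the other $N-r$ initial values the value $1$. Every node of $X$ occurs on the vertical part and every node of $Y$ occurs in $\mathbf w$, so $u_{k,0}=1$. Then (\ref{scaled}) holds with $b=b_{0,0}\cdots b_{k-1,0}$.

For general $\eps$, multiply each $u_{s,t}$ on the staircase by $Z^2$, and each $D_m(s,t)$ by $Z_m=\dot w_m^{-1}Z^2\dot w_m$. The vector $Z_m$ is the image of $Z_{m-1}$ under the reflection $\sigma_i$, where $i=j_m$. So the two agree outside the component $i$, and $Z_{m-1}^iZ_m^i=\prod_{i'\sim i}Z_m^{i'}$. Also $Z_d=(Z^2)^*$. We thus obtain admissible initial values with the same horizontal parameters $\tau$, while the vertical ones are multiplied by $\eps^2$.

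The element $u_{s,0}B_{s,0}\dot w^{-1}u_{s+1,0}^{-1}$ depends only on the horizontal parameters. The same is therefore true of its factors $u_{s,0}q^+_{s,0}u_{s,0}^{-1}\in Q^+$ and $u_{s,0}b_{s,0}u_{s+1,0}^{-1}\in G_X$. This proves (\ref{scaled}).

For $\Delta=1$ and $\eps=1$ all initial values are $1$, so $\tau_t=1$ and $\xi_j(qv)=y_{0,0}=1$. Also $b=b_0^k$, where $b_0$ belongs to a horizontal edge with all labels $1$. Complete this edge to a square lying above it, with letter $i$ and positive labels. Let $A,\tilde A$ be the matrices of its left and right sides, and $\rho,\tilde\rho$ their ratios. Lemma \ref{reduce} gives $Av_i=b_0\tilde Av_i$. By (\ref{lax}) this reads
\[
(\rho+\kappa)v_i+f_iv_i=(\tilde\rho+\kappa+z_i/k)\,v_i+f_iv_i .
\]
Hence $z_i=k(\rho-\tilde\rho)$, which is positive by Lemma \ref{ineq}.
\end{proof}

Let $\chi_i$ $(i\in X)$ be the fundamental characters of $G_X$, and put $\Kc_i=\chi_i(M)$. Over an algebraic closure of $F$, the semisimple part of $M$ is conjugate to some $\Lambda\in T_X$. We write $\Lambda^\mu$ for the value of a weight $\mu$ on $\Lambda$.

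\begin{theorem}\label{const}
The quantities $\Kc_i$ are $r$ algebraically independent first integrals of the $(k,l)$ reduction, and they are Laurent polynomials in the initial values. Every field $y$ of weight $\lambda$ satisfies
\[
P_\lambda(\Tc)\,y_{s,t}=0,\qquad P_\lambda(z)=\prod_{\mu\in\Pi(\lambda)}(z-\Lambda^\mu),
\]
for all $s,t$, where $\Pi(\lambda)$ is the set of distinct weights of $V(\lambda)$. The coefficients of $P_\lambda$ are polynomials in the $\Kc_i$ with integer coefficients.
\end{theorem}
\begin{proof}
We have $\varphi(M)=\Psi_{1,0}^{-1}M\Psi_{1,0}$, so the $\Kc_i$ are first integrals. Let $R=\Z[\kappa][I^{\pm1}]$. On the initial staircase, (\ref{lax}) and (B1) give $A_{s,t}\in G_X(R)$ and $B_{s,t}\in\Cc_w(R)$, so that $b_{s,t}\in U_X(R)$. Since $M$ is conjugate to the product of the $A_{s,t}$ and $b_{s,t}$ over one period of the staircase, $\Kc_i\in R$.

Letting $\eps\to0$ in (\ref{scaled}) gives $\Kc_i\to\chi_i(\Delta b)=\chi_i(\Delta)$. The $\chi_i$ are algebraically independent as functions of the positive element $\Delta$, so the $\Kc_i$ are algebraically independent. Hence so are the $r$ quantities $\Lambda^{\omega_i}$. In particular no root takes the value $1$ on $\Lambda$, and $M$ is semisimple. Therefore $P_\lambda(M)=0$ on $V(\lambda)$, and the relation follows from (\ref{power}).

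The coefficients of $P_\lambda$ are Weyl group invariants in the group ring of the weight lattice, and the ring of such invariants is $\Z[\chi_i:i\in X]$.
\end{proof}

By Theorem \ref{laurent} this is an identity of Laurent polynomials, so it survives any specialization of the initial values to nonzero values.

\begin{remark}
To recover the result of \cite{hp}, take $A_2\subset A_3$ and $\gamma=1$. The two fields have the polynomials $z^3-\Kc_1z^2+\Kc_2z-1$ and $z^3-\Kc_2z^2+\Kc_1z-1$. For even $l$ the recurrence (\ref{lpi}) is the $(k,l)$ reduction, and we get (\ref{hpeven}). For odd $l$ it gives a solution of the $(2k,2l)$ reduction in which each $x_n$ is a value of both fields. Subtracting the two relations gives $(\Kc_1-\Kc_2)(x_{n+4kl}+x_{n+2kl})=0$, so $\Kc_1=\Kc_2$. This quantity is invariant under $n\to n+l$ and $n\to n+2k$, and (\ref{hpodd}) follows.
\end{remark}

\subsection{Minimality of the order}

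We now show that every weight contributes, including the weights of higher multiplicity. The proof passes to a continuum limit, in which $y$ becomes a matrix coefficient of the kind that solves the open Toda lattice \cite{kos}. We use Lusztig's positivity theorem: in simply laced type, $V(\lambda)$ has a basis of weight vectors, containing $v$, in which every $f_i$ has nonnegative entries \cite[Theorem 22.1.7]{lus}.

\begin{theorem}\label{sharp}
Let $y$ be a field of weight $\lambda$ in the generic solution of the $(k,l)$ reduction. For each $(s,t)$, the sequence $(y_{s,t+nl})_{n\ge0}$ satisfies no linear recurrence of order less than $\nu=|\Pi(\lambda)|$ with coefficients independent of $n$, over any extension of $F$.
\end{theorem}
\begin{proof}
After moving the origin we may assume that $(s,t)=(0,0)$. It suffices to find one positive solution and one integer $n_0>0$ such that
\begin{equation}\label{hankel}
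\det\big(y_{0,(a+a')n_0l}\big)_{0\le a,a'<\nu}\neq0 .
\end{equation}

Apply Lemma \ref{scale} with $\eps=1/n_0$ and $\Delta=\exp(\eps H)$, where $H$ is a real element of the Cartan subalgebra of $G_X$, to be chosen. Put $M_\eps=Z^{-1}u_{0,0}Mu_{0,0}^{-1}Z$. Conjugation by $Z^{-1}$ multiplies $e_i$ by $\eps$ and $f_i$ by $1/\eps$. So (\ref{scaled}) gives, on $V(\lambda)$,
\[
M_\eps=1+\eps\mathcal J+O(\eps^2),\qquad\mathcal J=H+\sum_{i\in X}(z_ie_i+m_if_i),
\]
where $m_i>0$ is the number of times that $i$ occurs among $i_0,\dots,i_{l-1}$. By (\ref{power}),
\[
\lambda(u_{0,0})^{-1}y_{0,nl}=\xi_j\big(q\cdot\lambda(Z)^{-1}Z\cdot M_\eps^n\,v\big).
\]
Let $(\,,)$ be the positive definite form on the real form of $V(\lambda)$ such that $(v,v)=1$ and $e_i$ is adjoint to $f_i$. As $\eps\to0$, the operator $\lambda(Z)^{-1}Z$ tends to the orthogonal projection onto $v$, and $\xi_j(qv)\to1$. Hence for each integer $a\geq0$,
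\begin{equation}\label{limit}
\lambda(u_{0,0})^{-1}y_{0,an_0l}\longrightarrow\Phi(a)=(v,e^{a\mathcal J}v).
\end{equation}

Conjugating $\mathcal J$ by $T_X$ does not change $\Phi$. Since $z_im_i>0$, one such conjugate is the self-adjoint operator $H+\sum_i\sqrt{z_im_i}\,(e_i+f_i)$. So $\Phi$ is a sum of distinct real exponentials with positive coefficients, one for each eigenspace of $\mathcal J$ in which $v$ has a nonzero component. If there are at least $\nu$ of these, then the $\nu\times\nu$ matrix $(\Phi(a+a'))$ is positive definite, and (\ref{limit}) gives (\ref{hankel}) for large $n_0$.

It remains to choose $H$. Put $f=\sum_{i\in X}f_i$. For a regular Cartan element $H_0$ there is a unique lower unipotent $g\in G_X$ with $H_0+f=gH_0g^{-1}$, and it depends continuously on $H_0$. When $\alpha_i(H_0)=1$ for all $i\in X$, we have $g=\exp f$. The component of $\exp(-f)v$ of weight $\mu$ is a nonzero multiple of the sum of all vectors $f_{i_1}\cdots f_{i_n}v$ of that weight. These vectors span the weight space, and by Lusztig's theorem they cannot cancel. So $g^{-1}v$ has a nonzero component of every weight in $\Pi(\lambda)$.

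This remains true for nearby $H_0$, and we choose one for which the $\nu$ numbers $\mu(H_0)$ are distinct. Then $v$ has a nonzero component in each of the $\nu$ eigenspaces of $H_0+f$. Take $H=\zeta H_0$ with $\zeta>0$. The operator $\mathcal J/\zeta$ is conjugate under $T_X$ to
\[
H_0+f+\zeta^{-2}\sum_{i\in X}z_im_ie_i .
\]
For large $\zeta$ its eigenvalues lie in $\nu$ disjoint clusters, and the spectral projection of $v$ to each cluster is nonzero, by continuity. This gives the required $\nu$ eigenspaces.
\end{proof}

For example, in the system (\ref{typeD1}), (\ref{typeD2}) the minimal order in $\Tc$ is $2^{r-1}$ for $u^\pm$, and
\[
\sum_{0\le n\le i,\ n\equiv i\ (\mathrm{mod}\ 2)}2^n\binom rn
\]
for $u^i$ with $i\le r-2$. For $D_4$ the orders are $8,25,8,8$. The minuscule and adjoint nodes have orders $27$ and $73$ for $E_6$, and $56$ and $127$ for $E_7$.

\begin{remark}
A monic relation of minimal order is unique, so the coefficients of $P_\lambda$ lie in $\Q(\gamma)(I)$. They also lie in $\Z[\kappa][I^{\pm1}]$. Taking $\gamma$ transcendental, we see that they belong to $\Z[\gamma][I^{\pm1}]$. Thus $\kappa$ drops out, and (\ref{main}) holds identically in $\gamma$.
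\end{remark}

\subsection{Superintegrability}

The $\Kc_i$ are only $r$ of the first integrals. The others come from the following lemma, in which $\Lambda^\mu=\prod_i\Lambda_i^{\mu_i}$ for $\mu\in\Z^r$.

\begin{lemma}\label{count}
Let $\varphi$ be an automorphism of $F=\C(x_1,\dots,x_N)$ over $\C$, and let $\Tc$ be a nonzero power of $\varphi$. Let $\Ac\subset\C[x_1^{\pm1},\dots,x_N^{\pm1}]$ be a $\varphi$-stable subalgebra containing every $x_a$. Let $\Lambda_1,\dots,\Lambda_r\in\bar F$ be multiplicatively independent. Suppose that each $x_a$ is annihilated by an operator $\prod_{\mu\in\Pi_a}(\Tc-\Lambda^\mu)$, with $\Pi_a\subset\Z^r$ finite, whose coefficients are $\Tc$-invariant elements of $\Ac$. Write
\begin{equation}\label{modes}
\Tc^nx_a=\sum_{\mu\in\Pi_a}c_{a,\mu}\Lambda^{n\mu},
\end{equation}
and suppose that whenever $\mu$ is a standard basis vector or its negative, some $c_{a,\mu}$ is nonzero. Then the fixed field $F^\varphi$ has transcendence degree $N-r$, and has a transcendence basis consisting of Laurent polynomials.
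\end{lemma}
\begin{proof}
The field $F'=F(\Lambda_1,\dots,\Lambda_r)$ is the splitting field of a $\Tc$-invariant polynomial. So $\Tc$ extends to $F'$, and some power $\psi=\Tc^m$ with $m>0$ fixes every $\Lambda_i$. The coefficients in (\ref{modes}) are unique, so $\psi(c_{a,\mu})=\Lambda^{m\mu}c_{a,\mu}$. The same holds for
\[
\hat c_{a,\mu}=c_{a,\mu}\prod_{\mu'\in\Pi_a\setminus\{\mu\}}(\Lambda^\mu-\Lambda^{\mu'}).
\]
This element is a linear combination of the $\Tc^nx_a$ whose coefficients are polynomials in the roots $\Lambda^{\mu'}$. Hence it is integral over $\Ac$.

Among the $\hat c_{a,\mu}$ choose nonzero elements $c_i^\pm$, with $\mu$ equal to $\pm$ the $i$th basis vector. Let $\Sigma$ consist of the $\Lambda_i$ and all the products
\[
\hat c_{a,\mu}\prod_{\mu_i>0}(c_i^-)^{\mu_i}\prod_{\mu_i<0}(c_i^+)^{-\mu_i}.
\]
The elements of $\Sigma$ are fixed by $\psi$ and integral over $\Ac$, and they include $c_i^+c_i^-$. Together with $c_1^+,\dots,c_r^+$ they generate $F'$. Distinct monomials in the $c_i^+$ are eigenvectors of $\psi$ with distinct eigenvalues, so the $c_i^+$ are algebraically independent over the fixed field of $\psi$. Thus both that field and $\C(\Sigma)$ have transcendence degree $N-r$. In particular $F^\varphi$ has transcendence degree at most $N-r$.

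On $F$ we have $\psi=\varphi^{\pm e}$ for some $e>0$. The minimal polynomial over $F$ of an element of $\Sigma$ has coefficients that are fixed by $\varphi^e$ and integral over $\Ac$. Multiply its images under $1,\varphi,\dots,\varphi^{e-1}$. The coefficients of the product lie in $F^\varphi$ and are integral over $\Ac$. They are Laurent polynomials, because the Laurent ring is integrally closed. So $\Sigma$ is algebraic over the ring of Laurent first integrals, which therefore has transcendence degree at least $N-r$.
\end{proof}

\begin{theorem}\label{integrals}
The $(k,l)$ reduction of type $X\subset Y$ has exactly $N-r$ algebraically independent rational first integrals, and these can be chosen to be Laurent polynomials.
\end{theorem}
\begin{proof}
Let $\Ac$ be generated by the $\Kc_i$ and all values of all fields. It lies in the Laurent ring by Theorems \ref{const} and \ref{laurent}. Put $\Lambda_i=\Lambda^{\omega_i}$. These are algebraically independent, by the proof of Theorem \ref{const}. Theorem \ref{sharp} shows that all coefficients in (\ref{modes}) are nonzero. The initial values include a value of each $u^i$, and $-\omega_i$ is a weight of the fundamental representation dual to $V(\omega_i)$. So Lemma \ref{count} applies.
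\end{proof}

The generic level sets thus have dimension $r$, however large $k$ and $l$ may be. Lemma \ref{count} also answers the question raised at the end of Section 5 of \cite{hp}.

\begin{theorem}\label{secondthm}
For coprime $k,l$ and any $a\in\C$, the recurrence (\ref{second}), of order $2k+l$, has $2k+l-1$ algebraically independent Laurent polynomial first integrals.
\end{theorem}
\begin{proof}
As observed in \cite{hp}, the recurrence says that $J_n=(x_{n+2k}+x_n+a)/x_{n+k}$ has period $l$. The $2k+l$ elements $J_0,\dots,J_{l-1},x_0,\dots,x_{2k-1}$ generate a shift-stable subalgebra $\Ac$ of the Laurent ring, which contains every $x_n$. In particular they are algebraically independent.

Let $\Tc$ be the shift $n\to n+kl$. It acts on $(x_n,x_{n+k})$ by an affine map with coefficients in $\C[J_0,\dots,J_{l-1}]$. The linear part is the ordered product of the $l$ matrices $\left[\begin{smallmatrix}0&1\\-1&J_{n+mk}\end{smallmatrix}\right]$, $0\le m<l$. Changing $n$ permutes the factors cyclically, so the trace $\Lambda+\Lambda^{-1}$ is independent of $n$. Its leading term is $J_0\cdots J_{l-1}$, so $\Lambda$ is transcendental over $\C$.

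Every $x_n$ is annihilated by $(\Tc-1)(\Tc-\Lambda)(\Tc-\Lambda^{-1})$. The fixed point and the two eigendirections of the affine map are algebraic over $\C(J_0,\dots,J_{l-1})$, whereas $x_0,x_k$ are independent over this field. Hence both $\Lambda$ and $\Lambda^{-1}$ occur in the expansion (\ref{modes}) of the pair $(x_0,x_k)$. Now apply Lemma \ref{count} with $r=1$.
\end{proof}

A volume form that (\ref{second}) preserves up to sign is given in \cite{hp}. With these first integrals, the construction of a Poisson bracket in \cite[Section 4.3]{hp} applies, so (\ref{second}) is maximally superintegrable in the sense used there.

\section{Laurent property for staircases of initial values}\label{sec5}

We return to the lattice equation itself, with no periodicity imposed on the sequence $(i_t)$ or on the staircase. Let $I$ consist of indeterminates, and put $R=\Z[\kappa][I^{\pm1}]$ and $\Cc^X_i(R)=U_X(R)\dot\sigma_iU_X(R)$. Away from the staircase, the matrices $A_{s,t}$ and $B_{s,t}$ have denominators that are not monomials in $I$. A gauge transformation removes them.

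\begin{lemma}\label{gauge}
There are elements $g_{s,t}\in U_X(K)$, equal to $1$ on the staircase, such that
\[
g_{s,t}^{-1}A_{s,t}\,g_{s,t+1}\in\Cc^X_{i_t}(R),\qquad g_{s,t}^{-1}B_{s,t}\,g_{s+1,t}^*\in\Cc_w(R)
\]
for all $s,t$.
\end{lemma}
\begin{proof}
On the staircase this holds by (\ref{lax}) and (B1). We extend it one square at a time. Suppose that it holds on the left and top edges of the square at $(s,t)$, and put $i=i_t$. By (B1),
\[
P=g_{s,t}^{-1}A_{s,t}B_{s,t+1}\,g^*_{s+1,t+1}\in U(R)\,\dot w\dot\sigma_{i^*}\,U(R).
\]
Write $U(R)=Q'(R)\,U_X(R)^*$, where $Q'$ is the unipotent radical of the upper parabolic subgroup belonging to the image of $X$ under $*$. Since $\dot\sigma_{i^*}$ normalizes $Q'(R)$, we get $P=B'(A')^*$ with $B'\in\Cc_w(R)$ and $A'\in\Cc_i^X(R)$. On the other hand, (\ref{zc}) gives
\[
P=(g_{s,t}^{-1}B_{s,t})\,(A_{s+1,t}\,g_{s+1,t+1})^* .
\]
By (B2) there is $g\in U(K)$ with
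\[
B'=g_{s,t}^{-1}B_{s,t}\,g,\qquad (A')^*=g^{-1}(A_{s+1,t}\,g_{s+1,t+1})^* .
\]
The second equation shows that $g\in U\cap G_X^*=U_X^*$. Defining $g_{s+1,t}$ by $g^*_{s+1,t}=g$ gives the claim on the bottom and right edges.

To cross a square in the other direction, start from $P\in U(R)\dot\sigma_i\dot wU(R)$ and factor the left copy of $U(R)$ as $U_X(R)Q^+(R)$. This gives $P\in\Cc_i^X(R)\Cc_w(R)$, and (B2) produces $g_{s,t+1}$ in the same way. Each vertex off the staircase is the new vertex of exactly one square, and is reached in finitely many steps.
\end{proof}

\begin{theorem}\label{laurent}
For every pair $X\subset Y$, every sequence $(i_t)$ and every staircase, all values of all fields belong to $\Z[\gamma][I^{\pm1}]$. The same is true of every $(k,l)$ reduction.
\end{theorem}
\begin{proof}
Let $y=D_m^j$. Given $(s,t)$, choose $t_0$ with $(s,t_0)$ on the staircase, and put $\Gamma=\Psi_{s,t_0}^{-1}\Psi_{s,t}$. This is a product of vertical matrices or their inverses. Let $L_1,\dots,L_d$ be the matrices on the horizontal edge at $(s,t)$. By (\ref{recover}) and the invariance of $\xi_j$,
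\[
y_{s,t}=\xi_j\big(u_{s,t_0}\cdot\Gamma g_{s,t}\cdot g_{s,t}^{-1}L_1\cdots L_m\,v_j\big).
\]
Lemma \ref{gauge} gives $\Gamma g_{s,t}\in G_X(R)$. Together with (B1) and (B2), it also gives
\[
g_{s,t}^{-1}L_1\cdots L_m\in\Cc_{w_m}(R)\,U(K).
\]
Since $U(K)$ fixes $v_j$, the argument of $\xi_j$ lies in $R\otimes V_{j,\Z}$. Hence $y_{s,t}\in R$, by Lemma \ref{xi}.

By (\ref{exch}) we also have $y_{s,t}\in\Q(\gamma)(I)$. For transcendental $\gamma$ the intersection of this field with $R$ is $\Z[\gamma][I^{\pm1}]$. The statements for other $\gamma\ge0$ and for the reductions follow by specializing $\gamma$ and identifying initial values, neither of which makes a label vanish.
\end{proof}

\end{document}
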